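\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{CC}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\sy}[1]{\mathit{#1}}
\newcommand{\ty}[1]{\mathtt{#1}}
\newcommand{\pe}{\xrightarrow{+}}
\newcommand{\me}{\xrightarrow{-}}

\begin{document}

\title{\bf Termination of higher-order rewrite systems\\
without the pattern and positivity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The General Schema is a termination criterion for simply-typed
Combinatory Reduction Systems combined with $\beta$-reduction. Blanqui
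proved it correct when left-hand sides are patterns and constructors
are positive, and left open how to relax the pattern condition. We
replace both hypotheses by one condition on a signed graph of types,
which in the finite case says that no cycle has an odd number of
negative edges. The resulting schema contains the original one. It
accepts metavariables applied to compound terms in left-hand sides,
and recursion over negative types such as that of untyped
$\lambda$-terms. We also prove a converse. For linear left-hand sides
whose bound variables occur only below metavariables, at most one
occurrence per argument, we determine exactly which notions of
accessibility make the schema correct. The characterization can be
checked in polynomial time.

\section{Introduction}

The General Schema goes back to Jouannaud and Okada \cite{JO91} and
was extended to inductive types in \cite{BJO02}. In 2000, Blanqui
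\cite{Bla00} adapted it to Inductive Data Type Systems (IDTSs) with the
matching mechanism of Combinatory Reduction Systems \cite{KOR93}. The
schema selects the {\em accessible} metavariables of a left-hand side
and asks that the right-hand side be built from them by operations
that preserve Tait's computability \cite{Tai67}. The main theorem of
\cite{Bla00} states that such rules terminate together with $\beta$.
It assumes that left-hand sides are {\em patterns}, meaning that
metavariables are applied to distinct bound variables, and that
constructors are {\em positive}. Relaxing the first assumption is one
of the problems raised in the conclusion of that paper.

Stronger criteria have since been obtained by the same method:
extended computability closures \cite{Bla16}, the computability path
ordering \cite{BJR15,NM25}, static dependency pairs \cite{SKB11,FK19}
and a modularity theorem \cite{Ham22}. Some of them admit arbitrary
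left-hand sides \cite{SKB11,NM25}, and most admit non-positive
symbols. Their notions of accessibility nevertheless keep the two
restrictions. A function $F$ cannot be recovered from an occurrence
like $F(\sy{sin}(x))$, nor from the argument of a constructor like
$\sy{lam}:(\ty{tm}\to\ty{tm})\Rightarrow\ty{tm}$.

\medskip

This excludes natural rules, for instance integration by substitution
and the translation of higher-order abstract syntax to de~Bruijn
levels:
\begin{align}
\sy{int}([x]\,F(\sy{sin}(x))\times\sy{cos}(x))
 &\to [x]\,@(\sy{int}([y]F(y)),\sy{sin}(x)),\label{eq-int}\\
\sy{db}(\sy{lam}([x]F(x)),N)
 &\to \sy{abs}(\sy{db}(F(\sy{var}(N)),s(N))).\label{eq-db}
\end{align}
Left-hand sides of the first kind are deterministic patterns
\cite{YHT04}, whose confluence theory was recently developed by
Niederhauser and Middeldorp \cite{NM26}.

Neither restriction can simply be deleted. For positivity this is
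due to Mendler \cite{Men91}. For patterns, take the strictly positive
constructors $\sy{lim}:(\ty{nat}\to\ty{ord})\Rightarrow\ty{ord}$ and
$c:\ty{nat}\Rightarrow\ty{ord}$. The non-recursive rule
\begin{equation}\label{eq-bad}
f(\sy{lim}([x]Z(c(x))),Y)\to Z(Y)
\end{equation}
rewrites $f(\omega,\omega)$ to itself when
$\omega=\sy{lim}([x]f(c(x),c(x)))$. The question is therefore what
separates (\ref{eq-int}) and (\ref{eq-db}) from (\ref{eq-bad}).

\medskip

We show that it is a parity condition. Section~\ref{sec-access}
associates a signed graph on types with the paths along which rules
take terms apart. Section~\ref{sec-schema} defines the schema relative
to these paths, for arbitrary left-hand sides.
Section~\ref{sec-termination} proves it correct when the graph is
{\em balanced} (Theorem~\ref{thm-sn}), and gives a dependency pair
version. Section~\ref{sec-app} recovers the theorem of \cite{Bla00}
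and treats the rules above. Section~\ref{sec-opt} proves that, for
{\em simple} left-hand sides, no definition of accessibility can do
better (Theorem~\ref{thm-opt}). For the other left-hand sides we prove
sufficiency only.

\medskip

Several ingredients come from earlier work. The parity condition is
the analogue for rewriting of Mendler's condition on recursive type
equations \cite{Men91}, and our loops elaborate on his. The plan of
the termination proof is that of \cite{Bla00}. Describing
computability as termination of reduction together with access steps
is due to Fuhs and Kop \cite{FK19}. Instantiating bound variables only
with names or with a dedicated constructor is a known way of computing
with higher-order abstract syntax \cite{DFH95,FS96,WW08}, and adding a
choice operator is standard in modular termination \cite{Gra94}. To
our knowledge, the collapse steps that handle non-patterns, the error
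terms that handle bound variables in head position, and the converse
theorem are new. Monotone interpretations \cite{Pol96}, dynamic
dependency pairs \cite{KR12} and neutralization \cite{JR15} do not
rest on accessibility, and we do not claim to subsume them.

\section{Preliminaries}

Simple types $A,B,T,U,\ldots$ are built from base types with $\to$.
Each function symbol $f\in\cF$ and each metavariable $Z$ has fixed
argument types and an output type, written
$f:T_1,\ldots,T_n\Rightarrow T$. For all $A,B$, the set $\cF$ contains
a symbol $@:(A\to B),A\Rightarrow B$, and $@(t,\vec u)$ abbreviates
iterated application. {\em Metaterms} are the well-typed expressions
\[u::=x\mid[x]u\mid f(\vec u)\mid Z(\vec u)\]
modulo renaming of bound variables. {\em Terms} are metaterms without
metavariables. A metaterm $u$ is {\em closed} if its set $FV(u)$ of
free variables is empty.

A {\em valuation} $\sigma$ maps each $Z$ to a substitute
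$\underline\lambda(\vec y).t$ of the right type, where $t$ is a term.
It acts by $Z(\vec u)\sigma=t\{\vec y\mapsto\vec u\sigma\}$ and
commutes with the other constructions, avoiding capture. In
$u\theta\sigma$, the substitution $\theta$ is applied first. We write
$\theta[x\mapsto v]$ for $\theta$ modified at $x$.

\begin{dfn}[System]
A {\em rule} is a pair $f(\vec l)\to r$ of closed metaterms of the same
type, with $f\ne@$, such that the metavariables of $r$ occur in
$\vec l$. A {\em system} is a set $\cR$ of rules. Its rewrite relation
is the closure under contexts of the steps
$f(\vec l)\sigma\to r\sigma$ and $@([x]t,u)\to t\{x\mapsto u\}$. A
symbol is {\em defined} if it heads a left-hand side of $\cR$.
\end{dfn}

These are the $\beta$-IDTSs of \cite{Bla00} with the pattern condition
removed. Since rules are closed, rewriting is stable by substitution.
For any relation $\to$ closed under contexts, an induction on $u$
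gives:
\begin{equation}\label{eq-mono}
\text{if $x\theta'\to^*x\theta$ for all $x$, then }
u\theta'\sigma\to^*u\theta\sigma.
\end{equation}

A {\em rigid context} $C$ is a metaterm with one hole $\Box$ and no
metavariable above the hole. The variables {\em bound by} $C$ are
those abstracted above the hole. We take them pairwise distinct, and
they may capture variables of $u$ in $C[u]$. Substitutions and
valuations preserve the nodes above the hole of a rigid context.

\section{Extending IDTSs with access structures}
\label{sec-access}

We fix a system $\cR$. For all types $T,A$, we introduce a new symbol
$\star_{T,A}:T\Rightarrow A$, called a {\em star}. Stars do not occur
in rules. Their purpose is the following: to put a term $u$ in the
place of $\sy{sin}(x)$ in $F(\sy{sin}(x))$, we will substitute
$\star(u)$ for $x$ and let $\sy{sin}(\star(u))$ reduce to $u$.

We also fix a set of {\em tags}, made of the stars and possibly some
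undefined symbols other than $@$. A {\em range} of type $A$ is either
$\top$ or a set of tags of output type $A$. It says what may be
substituted for a bound variable: anything in the first case, and
variables or terms headed by these tags in the second.

\begin{dfn}[Paths]
A {\em letter} has a source type and a target type. It is either:
\begin{itemize}
\item[--] a pair $(f,i)$, where $f$ is in $\cF$ or is a star, going
from the output type of $f$ to its $i$-th argument type; or
\item[--] a binder $[K]$, going from $A\to B$ to $B$, where $K$ is a
range of type $A$.
\end{itemize}
A {\em path} is a non-empty word of letters in which the target of
each letter is the source of the next. A rigid context {\em follows} a
path if the letters describe its nodes from the root to the hole:
$(f,i)$ enters the $i$-th argument of $f$, and $[K]$ enters an
abstraction, whose variable is said to {\em receive} the range $K$.
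\end{dfn}

\begin{dfn}[Access structure]\label{def-structure}
An {\em access structure} consists of a set $P$ of paths and, for each
$(f,i)$, a list of $m=m(f,i)\ge0$ {\em declared} ranges
$K_1,\ldots,K_m$. These are sets of tags, of types $A_1,\ldots,A_m$
such that the $i$-th argument type of $f$ has the form
$A_1\to\ldots\to A_m\to B$. We require that:
\begin{enumerate}
\item $P$ contains the path $[\top]$ at every functional type, and the
non-empty suffixes of its elements;
\item in a path of $P$, each letter $(f,i)$ is immediately followed by
$m(f,i)$ binders, whose ranges are subsets of the respective declared
ranges;
\item $m(f,i)=0$ if $f$ is $@$ or a tag.
\end{enumerate}
A functional type $U$ is {\em transparent} if $(@,1)p\in P$ for every
$p\in P$ of source $U$ that does not begin with a binder.
\end{dfn}

The paths of $P$ play the role of the constructors of \cite{Bla00}.
Declared ranges are needed only for rules that rebuild a binder of a
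negative type, and may be ignored on a first reading.

\begin{dfn}[Balanced structure]
The {\em graph} of an access structure has the types as vertices. Each
$p\in P$, of source $U$ and target $T$, contributes:
\begin{itemize}
\item[--] a positive edge $U\pe T$;
\item[--] a negative edge $U\me A$ for each binder of $p$ whose range
is $\top$ of type $A$;
\item[--] a negative edge $U\me B$ for each argument type $B$ of a tag
belonging to the range of another binder of $p$.
\end{itemize}
A walk is {\em odd} or {\em even} according to its number of negative
edges. The structure is {\em balanced} if:
\begin{itemize}
\item[(B1)] no closed walk is odd;
\item[(B2)] every infinite walk with infinitely many negative edges
eventually stays in one strongly connected component.
\end{itemize}
\end{dfn}

The paths $[\top]$ give the edges $(A\to B)\pe B$ and $(A\to B)\me A$.
If $P$ has finitely many other paths, and their sets of tags are
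finite, then each type reaches finitely many types and (B2) holds
automatically.

\section{Definition of the General Schema}
\label{sec-schema}

We fix an access structure. To avoid typing environments, we give
every variable a range of its type, with infinitely many variables for
each range. A bound variable may still be renamed to a variable of any
range.

\begin{dfn}[Accessible metaterms]\label{def-acc}
Given a left-hand side $f(\vec l)$, $\Acc$ is the least set such that:
\begin{enumerate}
\item if $l_i=[x_1]\ldots[x_m]s$, where $m=m(f,i)$ and the $x_k$ are
distinct and have the declared ranges, then $s\in\Acc$;
\item if $C[s]\in\Acc$, $C$ follows a path of $P$, and the variables
bound by $C$ have the ranges they receive, then $s\in\Acc$;
\item if $@(s,x)\in\Acc$, $x$ has range $\top$ and the type of $s$ is
transparent, then $s\in\Acc$;
\item if $@(x,\vec s)\in\Acc$ and $x$ has range $\top$, then each
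$s_i\in\Acc$;
\item if $Z(\ldots,t,\ldots)\in\Acc$ and $y$ is a variable of the type
$T$ of $t$, then $Z(\ldots,y,\ldots)\in\Acc$, provided that either:
\begin{itemize}
\item[(a)] $t$ is a variable $x$ with the same range as $y$; or
\item[(b)] $t=C[x]$ with $x:A$ not bound by $C$, the context
$C[\star_{T,A}(\Box)]$ follows a path of $P$, and the range of $x$ is
$\top$ or contains $\star_{T,A}$.
\end{itemize}
\end{enumerate}
\end{dfn}

Clause (5) turns non-patterns into patterns. Clauses (3) and (4)
appear in \cite{Bla00} with the requirement that $x$ does not occur in
$s$ or $\vec s$, which we do not need.

We assume a quasi-ordering $\ge_\cF$ on symbols whose strict part is
well-founded. Each defined symbol has a {\em status}, the same for
equivalent symbols. A status is a finite list of components, each
being a list of argument positions marked {\em syntactic} or
{\em structural}.

\begin{dfn}[Computable closure]\label{def-cc}
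The {\em computable closure} of $f(\vec l)$ is the least set $\CC$ of
metaterms containing:
\begin{enumerate}
\item every variable;
\item every {\em instance} $s\tau$ of some $s\in\Acc$. Here, for each
$x\in FV(s)$ of range $K$, we require $x\tau\in\CC$ if $K=\top$.
Otherwise, $x\tau$ must be a variable whose range is a subset of $K$,
or $c(\vec u)$ with $c\in K$ and $\vec u\in\CC$;
\item $[x]u$, if $u\in\CC$ and $x$ has range $\top$;
\item $g(\vec u)$, if
\begin{itemize}
\item[(a)] each $u_i$ is $[x_1]\ldots[x_j]u'$ for some $u'\in\CC$ and
$0\le j\le m(g,i)$, the $x_k$ being distinct and having the first $j$
declared ranges; and
\item[(b)] $g$ is undefined (for example $@$), or $g<_\cF f$, or
$g=_\cF f$ and $\vec u<\vec l$.
\end{itemize}
\end{enumerate}
Each component of the status selects a multiset from $\vec u$ and one
from $\vec l$. We write $\vec u<\vec l$ if they differ for some
component and, for the first such component, the former is below the
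latter in the multiset extension of the corresponding relation:
\begin{itemize}
\item[--] $u$ is {\em syntactically smaller} than $l_i$ if
$u=[\vec y]w$ is closed and $l_i=[\vec x]C[w\tau]$, where $C$ is a
rigid context headed by a function symbol and $\tau$ substitutes
arbitrary metaterms for $\vec y$;
\item[--] $u$ is {\em structurally smaller} than $l_i$ if $m(f,i)=0$
and $u=@(s\tau,\vec w)$, where $s$ is obtained from $l_i$ by one or
more uses of Definition~\ref{def-acc}(2) along paths without $@$,
$s\tau$ is an instance of $s$, and $\vec w\in\CC$. The list $\vec w$
may be empty, and must be so if some path of $P$ contains both $@$ and
a star.
\end{itemize}
\end{dfn}

\begin{dfn}[General Schema]
A system {\em follows the General Schema} if each right-hand side
belongs to the computable closure of its left-hand side.
\end{dfn}

\section{Termination proof}
\label{sec-termination}

In this section the access structure is balanced. We prove termination
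of a larger relation on a larger set of terms. Besides the stars, we
add the following symbols, which have no declared ranges and occur in
no path:
\begin{itemize}
\item[--] a choice symbol $\oplus:A,A\Rightarrow A$ for each type $A$;
\item[--] a symbol $e_w:T\Rightarrow\ty b$ for each term $w:T$ and each
base type $\ty b$.
\end{itemize}
The second step is iterated $\omega$ times, so that $w$ runs over all
terms of the final alphabet. The index $w$ is part of the name of the
symbol and is not affected by substitution. The terms $e_w(w)$ are
called {\em errors}.

From now on, $\to$ is generated by $\cR$, $\beta$, the steps
$t\oplus u\to t$ and $t\oplus u\to u$, and the {\em collapses}
\[C[\star(w)]\to w,\]
where $C[\star(\Box)]$ follows a path of $P$, both sides have the same
type, and no variable bound by $C$ is free in $w$. This relation is
closed under contexts and stable by substitution. A {\em reduct} is
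the result of one step.

Let $N$ be a set of terms and $K$ a range of type $A$. If $K=\top$,
let $N[K]$ be the set $N_A$ of elements of $N$ of type $A$. Otherwise,
let $N[K]$ be the least set closed under $\oplus$ that contains the
variables of type $A$ and the terms $c(\vec v)$ with $c\in K$ and
$\vec v\in N$. Suppose that $t=C[u]$, where $C$ follows $p\in P$ and
binds variables $\vec x$ receiving the ranges $\vec K$. Then each term
$u\{\vec x\mapsto\vec v\}$ with $v_k\in N[K_k]$ is an
{\em $N$-observation} of $t$ along $p$. Let $\Psi(N)$ be the least set
$S$ containing every term that is not an error and has all its reducts
and $N$-observations in $S$.

\begin{lem}[Existence of a computability predicate]\label{lem-fix}
$\Psi$ has a fixpoint.
\end{lem}

\begin{proof}
Say that $U$ {\em consults} $A$ if some walk from $U$ to $A$ consists
of zero or more positive edges followed by a negative one. Reduction
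preserves types, and observations move along positive edges. Hence
$\Psi(N)_U$ depends only on the sets $N_A$ such that $U$ consults $A$,
and it decreases when these sets increase.

For distinct strongly connected components $X,Y$, write $X>Y$ if a
type of $X$ consults a type of $Y$. An infinite descending chain would
give a walk contradicting (B2). We may therefore define $N$ on $X$
assuming it defined on all $Y<X$.

Fix $U_0\in X$. By (B1), all walks from $U_0$ to a given $U\in X$ have
the same parity, since they can be closed by the same walk back. Call
it the parity of $U$. If $U$ consults $A$ and both lie in $X$, their
parities differ. Order the families $(N_U)_{U\in X}$ by inclusion at
even types and by reverse inclusion at odd types. They form a complete
lattice on which $\Psi$ is monotone, and Tarski's theorem gives a
fixpoint.
\end{proof}

We fix a fixpoint $\Comp$. Its elements are {\em computable}, and
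{\em observation} means $\Comp$-observation. We will constantly use
the following facts.
\begin{itemize}
\item[--] A term is computable iff it is not an error and its reducts
and observations are computable. In particular, variables are
computable.
\item[--] The union of reduction and observation is well-founded on
$\Comp$. In particular, computable terms are strongly normalizing.
\item[--] The result of a collapse at the root is an observation, so
such reducts never need to be checked separately.
\end{itemize}

\begin{dfn}[Admissible arguments]
Let $K_1,\ldots,K_m$ be the declared ranges of $(f,i)$. A term is
{\em admissible} at $(f,i)$ if it can be written $[x_1]\ldots[x_j]b$
with $0\le j\le m$, in such a way that $b\{\vec x\mapsto\vec v\}$ is
computable whenever $v_k\in\Comp[K_k]$ for all $k\le j$. A sequence
$\vec t$ is admissible for $f$ if each $t_i$ is admissible at $(f,i)$.
\end{dfn}

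Computable terms are admissible, and the converse holds when $m=0$.

\begin{lem}\label{lem-adm}
Admissible terms are strongly normalizing and their reducts are
admissible. If $\vec t$ is admissible for $f$, then all observations
of $f(\vec t)$ are computable.
\end{lem}

\begin{proof}
Let $t=[x_1]\ldots[x_j]b$ be as in the definition. A step inside $b$
preserves admissibility by stability under substitution. Any other
step is a collapse yielding $[x_1]\ldots[x_k]w$ with $k<j$. By suffix
closure, $w\{\vec x\mapsto\vec v\}$ is then an observation of
$b\{\vec x\mapsto\vec v\}$, so the reduct is admissible. Taking
$\vec v=\vec x$ shows that $b$ is computable. As each step reduces $b$
or lowers $j$, the term $t$ is strongly normalizing.

Now consider an observation of $f(\vec t)$ along a path starting with
$(f,i)$, and write $t_i$ as above. By
Definition~\ref{def-structure}(2), it instantiates $x_1,\ldots,x_j$
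with terms $v_k\in\Comp[K_k]$. It is thus either
$b\{\vec x\mapsto\vec v\}$ or an observation of that term along a
suffix of the path.
\end{proof}

\begin{lem}[Computability properties]\label{lem-prop}\hfill
\begin{enumerate}
\item If $f$ is neither defined nor of the form $e_w$, and $\vec t$ is
admissible for $f$, then $f(\vec t)$ is computable. In particular,
$\Comp$ is closed under $@$, $\oplus$ and tags, and
$\Comp[K]\subseteq\Comp$ for every $K$.
\item If $u\{x\mapsto v\}$ is computable for all computable $v$, then
so is $[x]u$.
\item If $t$ has a transparent type and $@(t,v)$ is computable for all
computable $v$, then $t$ is computable.
\item If $@(v,\vec t)$ is computable for all computable $v$, then each
$t_i$ is computable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use induction on $\vec t$ ordered by reduction. Observations
are covered by Lemma~\ref{lem-adm}, and steps in the arguments by the
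induction hypothesis. A choice step at the root gives $t_1$ or $t_2$.
A $\beta$-step at the root gives an observation of $t_1$ along
$[\top]$.

(2) Taking $v=x$ shows that $u$ is computable, and we use induction on
$u$ ordered by reduction. The hypothesis passes to the reducts of $u$.
An observation of $[x]u$ is either $u\{x\mapsto v\}$, with $v$
computable by (1), or an observation of such a term.

(3) The term $t$ is strongly normalizing because $@(t,y)$ is, for a
variable $y$. The hypothesis passes to reducts, so these are
computable by induction. Having a functional type, $t$ is not an
error. For an observation along a path beginning with a binder, we
have $t=[x]u$, and we argue as in (2) since
$@(t,v)\to u\{x\mapsto v\}$. An observation along any other path $p$
is an observation of $@(t,y)$ along $(@,1)p$.

(4) Suppose that $w=t_i$ is not computable. Then $e_w(u)$ is
computable for every computable $u$, by induction on $u$: it is not an
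error since $u\ne w$, it has no observation, and it reduces only
inside $u$. By (2), $v=[\vec y][\vec z]e_w(y_i)$ is computable, where
$\vec y$ has the types of $\vec t$ and $\vec z$ supplies the remaining
arguments down to a base type. By the hypothesis and (1),
$@(v,\vec t,\vec z)$ is computable. But it reduces to the error
$e_w(w)$.
\end{proof}

For property (4), the proof in \cite{Bla00} takes a projection for
$v$. This is well typed only if $t_i$ has the type of $@(v,\vec t)$,
and \cite{FK19} imposes a condition on types at this point. Error
terms make such a condition unnecessary.

A substitution $\theta$ is {\em computable} if $x\theta\in\Comp[K]$
for every variable $x$ of range $K$. The identity is computable. Given
a valuation $\sigma$, a metaterm $s$ is {\em valid} if $s\theta\sigma$
is computable for every computable $\theta$.

\begin{lem}[Accessible metaterms are valid]\label{lem-acc}
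If $\vec l\sigma$ is admissible for $f$, then every $s\in\Acc$ is
valid. Moreover, in clause (2), $s\theta\sigma$ is an observation of
$C[s]\theta\sigma$ along the same path, for every computable $\theta$.
\end{lem}

\begin{proof}
We use induction on $\Acc$. Let $\theta$ be computable.

(1) Instantiating the first $j$ variables of $l_i\sigma$ according to
$\theta$ gives a computable term, where $j$ comes from admissibility.
From it, $m-j$ observations along $[\top]$ lead to $s\theta\sigma$.

(2) Let $\vec x$ be the variables bound by $C$, and $\vec x'$ be
fresh. Then $C[s]\theta\sigma$ is
$C'[s\{\vec x\mapsto\vec x'\}\theta\sigma]$, where $C'$ follows the
same path and binds $\vec x'$. Instantiating $\vec x'$ with
$\vec x\theta$ is an observation, and its result is $s\theta\sigma$.

(3) For a computable $v$, the substitution
$\theta'=\theta[x\mapsto x\theta\oplus v]$ is computable. By
(\ref{eq-mono}), the computable term $@(s,x)\theta'\sigma$ reduces to
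$@(s\theta\sigma,v)$. We conclude by Lemma~\ref{lem-prop}(3).

(4) With the same $\theta'$, the term $@(x,\vec s)\theta'\sigma$
reduces to $@(v,\vec s\theta\sigma)$. We conclude by
Lemma~\ref{lem-prop}(4).

(5) Let $\theta'=\theta[x\mapsto x\theta\oplus v]$, where $v=y\theta$
in case (a) and $v=\star(y\theta)$ in case (b). The condition on the
range of $x$ makes $\theta'$ computable. We have
$t\theta'\sigma\to^+y\theta$, by a choice step followed in case (b) by
a collapse. Every other argument $t'$ of $Z$ satisfies
$t'\theta'\sigma\to^*t'\theta\sigma$ by (\ref{eq-mono}). Hence the
computable term $Z(\ldots,t,\ldots)\theta'\sigma$ reduces in zero or
more steps to $Z(\ldots,y,\ldots)\theta\sigma$.
\end{proof}

We next interpret the two comparisons by ordinals. On strongly
normalizing terms, the union of $\to$ and the immediate subterm
relation is well-founded. Let $\hgt$ be its rank function. Every step
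from $t$ is matched by a step from $t\theta$ to an instance of its
result, so $\hgt(t)\le\hgt(t\theta)$ when $t\theta$ is strongly
normalizing. We put $\mu([\vec x]b)=\hgt(b)$, where $b$ is not an
abstraction.

For computable $t$, let $\rho(t)$ be the least ordinal that is at
least $\rho(t')$ for every reduct $t'$, and greater than $\rho(t')$
for every observation $t'$ along a path without $@$. For the other
terms, let $\rho(t)$ be a fixed ordinal above all these values.

\begin{lem}\label{lem-rank}\hfill
\begin{enumerate}
\item On strongly normalizing terms, reduction increases neither $\mu$
nor $\rho$.
\item If $u$ is syntactically smaller than $l$ and $l\sigma$ and
$u\sigma$ are strongly normalizing, then $\mu(u\sigma)<\mu(l\sigma)$.
\item If no path of $P$ contains both $@$ and a star, then
$\rho(@(t,v))\le\rho(t)$ for all computable $t,v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\rho$ this holds by definition. A step from $[\vec x]b$ either
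reduces $b$ or, by a collapse, leaves some of the abstractions
followed by a subterm of $b$. Removing further abstractions does not
increase $\hgt$.

(2) With the notations of Definition~\ref{def-cc},
$\mu(u\sigma)\le\hgt(w\sigma)\le\hgt(w\tau\sigma)
<\hgt(C[w\tau]\sigma)=\mu(l\sigma)$.

(3) We use induction on $(t,v)$ ordered by reduction. The term
$@(t,v)$ has no collapse at the root and no observation along a path
without $@$. A reduct $@(t',v')$ has rank at most
$\rho(t')\le\rho(t)$. A $\beta$-reduct at the root is an observation of
$t$ along $[\top]$.
\end{proof}

Let $\vec t$ be admissible for a defined symbol $f$. Its {\em weight}
is the list which gives, for each component of the status, the
multiset of the values of $\mu$ (if the component is syntactic) or
$\rho$ (if it is structural) on the selected arguments. Weights are
compared lexicographically. We write $f(\vec t)\succ g(\vec u)$ if
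$f>_\cF g$, or $f=_\cF g$ and $\vec u$ has smaller weight than
$\vec t$. This relation is well-founded.

\begin{lem}[Correctness of the closure]\label{lem-cc}
Let $\vec l\sigma$ be admissible for $f$. Assume that $g(\vec t)$ is
computable whenever $g$ is defined, $\vec t$ is admissible for $g$ and
$f(\vec l\sigma)\succ g(\vec t)$. Then every element of $\CC$ is
valid.
\end{lem}

\begin{proof}
We use induction on $\CC$. Let $\theta$ be computable.

(1) This follows from $\Comp[K]\subseteq\Comp$.

(2) We have $s\tau\theta\sigma=s\theta'\sigma$, where
$x\theta'=x\tau\theta\sigma$ for $x\in FV(s)$. The substitution
$\theta'$ is computable by the induction hypothesis and the conditions
on $\tau$. So Lemma~\ref{lem-acc} applies.

(3) We apply the induction hypothesis to $\theta[x\mapsto v]$ for each
computable $v$, and then Lemma~\ref{lem-prop}(2).

(4) The induction hypothesis for the substitutions
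$\theta[\vec x\mapsto\vec v]$ shows that $\vec u\theta\sigma$ is
admissible for $g$. If $g$ is undefined, we use
Lemma~\ref{lem-prop}(1). If $g<_\cF f$, we use the assumption.
Otherwise $\vec u<\vec l$, and it suffices to show that the weight
decreases. An argument $u$ equal to $l_i$ is closed, so
$u\theta\sigma=l_i\sigma$. An argument syntactically smaller than
$l_i$ is closed too, and Lemma~\ref{lem-rank}(2) applies. Finally, let
$u=@(s\tau,\vec w)$ be structurally smaller than $l_i$, and let
$\theta'$ be as in case (2). The term $l_i\sigma=l_i\theta'\sigma$ is
computable because $m(f,i)=0$. By Lemma~\ref{lem-acc}, one or more
observations along paths without $@$ lead from it to
$s\theta'\sigma$. The terms $\vec w\theta\sigma$ are computable by the
induction hypothesis. Using Lemma~\ref{lem-rank}(3) if $\vec w$ is not
empty, we get
$\rho(u\theta\sigma)\le\rho(s\theta'\sigma)<\rho(l_i\sigma)$.
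\end{proof}

\begin{lem}[Computability of defined symbols]\label{lem-def}
If $\cR$ follows the General Schema, $f$ is defined and $\vec t$ is
admissible for $f$, then $f(\vec t)$ is computable.
\end{lem}

\begin{proof}
We use induction on the class of $f$, then on the weight of $\vec t$,
then on $\vec t$ ordered by reduction. Observations are computable by
Lemma~\ref{lem-adm}. A step in an argument preserves admissibility and
does not increase the weight, so the induction hypothesis applies.
The remaining reducts are the terms $r\sigma$, where $f(\vec l)\to r$
is a rule and $\vec t=\vec l\sigma$. They are computable by
Lemma~\ref{lem-cc}.
\end{proof}

\begin{thm}[Strong normalization]\label{thm-sn}
A system that follows the General Schema for some balanced access
structure is strongly normalizing.
\end{thm}

\begin{proof}
Let $t$ be a term over $\cF$. By induction on $t$, the term $t\theta$
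is computable whenever all values of $\theta$ are computable. For
abstractions we use Lemma~\ref{lem-prop}(2), and for function symbols
Lemma~\ref{lem-prop}(1) or Lemma~\ref{lem-def}. Taking the identity
for $\theta$ gives the result.
\end{proof}

The treatment of accessibility is independent of the way recursive
calls are compared. This gives a counterpart of the chain theorem for
static dependency pairs \cite{SKB11,FK19}. Suppose that each
right-hand side has a derivation in $\CC$ when condition (4b) is
ignored. The {\em calls} of the rule are the metaterms $g(\vec u)$,
with $g$ defined, that this derivation produces by clause (4).
Consider the terms made of a defined symbol and admissible arguments.
For two such terms, write $a\leadsto b$ if $b$ results from a
$\to$-step in an argument of $a$, or if $a=l\sigma$ and
$b=c\theta\sigma$ for a rule $l\to r$, one of its calls $c$ and a
computable $\theta$.

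\begin{cor}[Dependency chains]
In this situation, if the structure is balanced and there is no
infinite $\leadsto$-sequence, then $\cR$ is strongly normalizing.
\end{cor}

\begin{proof}
We prove Lemma~\ref{lem-def} by induction on $\leadsto$. In case (4)
of Lemma~\ref{lem-cc} with $g$ defined, once $\vec u\theta\sigma$ is
known to be admissible, we have
$f(\vec l\sigma)\leadsto g(\vec u\theta\sigma)$, and the induction
hypothesis applies. Condition (4b) is used nowhere else.
\end{proof}

\section{Applications of the General Schema}
\label{sec-app}

We first return to the setting of \cite{Bla00}. Each base type has a
set of constructors, which are undefined symbols. A base type
{\em depends} on the base types occurring in the argument types of its
constructors, and the generated quasi-ordering $\ge_{\mathcal B}$ has
a well-founded strict part. Constructors are {\em positive}: base
types equivalent to the output type occur only positively in the
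argument types. A base type is {\em basic} if neither it nor any type
below it has a constructor with a functional
argument.\footnote{We read the definition of \cite{Bla00}
hereditarily. Its proof needs this, since it uses that strongly
normalizing terms of basic type are computable.}

\begin{cor}[Positive constructors]\label{cor-pos}
In this setting, declare no range and let $P$ consist of:
\begin{itemize}
\item[--] the paths $[\top]$, and $(c,i)$ for each constructor $c$;
\item[--] the paths $(@,1)^k(f,i)$, with $k\ge0$ and $f\in\cF$, whose
target is basic;
\item[--] the paths without $@$ all of whose letters have basic source
and target.
\end{itemize}
This structure is balanced, and every rule that follows the schema of
\cite{Bla00} follows the General Schema for it.
\end{cor}

\begin{proof}
The set $P$ is closed under suffixes, and all functional types are
transparent. An edge leaving a basic type is positive and ends in a
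basic type. Walks that meet a basic type therefore violate neither
(B1) nor (B2).

Any other closed or infinite walk meets base types repeatedly, since
the edges of $[\top]$ shrink types. Between two consecutive base types
$\ty s$ and $\ty t$, it enters an argument type of a constructor of
$\ty s$ and descends to an occurrence of $\ty t$. Thus
$\ty s\ge_{\mathcal B}\ty t$, and the segment is even iff this
occurrence is positive. On a closed walk all base types are
equivalent, so all segments are even. On an infinite walk the base
types are eventually equivalent, hence reachable from each other. This
proves (B1) and (B2).

The accessibility clauses of \cite{Bla00} enter an abstraction, an
argument of a constructor or an argument of basic type, or are special
cases of our clauses (3) and (4). The first three are cases of our
clause (2). So if $Z$ is accessible there, then $Z(\vec x)\in\Acc$ for
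distinct variables $\vec x$ of range $\top$, and $Z(\vec u)$ is an
instance of it for all $\vec u\in\CC$. A strict covered-subterm of
$[\vec x]C[w]$ in the sense of \cite{Bla00} is $[\vec x]w$, where
$C\ne\Box$ has only function symbols above the hole. It is
syntactically smaller. The other closure clauses are cases of ours.
\end{proof}

Hence Theorem~\ref{thm-sn} contains the main theorem of \cite{Bla00}.
On a finite alphabet with base output types, the same argument on
segments shows that the accessible arguments $(f,i)$ of \cite{FK19},
together with the paths $[\top]$, form a balanced structure. The next
examples show that the extension is strict in three ways.

\paragraph{Non-patterns.}
With the structure of Corollary~\ref{cor-pos}, an argument of a
metavariable may be any term in which a bound variable is reached
through symbols other than $@$ and subterms of basic type. The
variables need not be distinct. In rule (\ref{eq-int}), over a basic
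type of reals, $F(\sy{sin}(x))$ is accessible by clause (2). Then
$F(y)$ is accessible by (5b), with the path $(\sy{sin},1)(\star,1)$.
The argument $[y]F(y)$ of the recursive call is syntactically smaller,
with $\tau=\{y\mapsto\sy{sin}(x)\}$. So the rule follows the schema.
The same holds for the fusion rule of \cite{NM26}, over basic types of
numbers and lists, with $\sy{check}$ above the other symbols:
\[\sy{check}([x][y]F(x,\sy{sum}(y)),X,Y)\to
  \sy{foldr}([x][y]F(x,y),\sy{sum}(X),Y).\]

\paragraph{Negative types.}
Take $\sy{lam}:(\ty{tm}\to\ty{tm})\Rightarrow\ty{tm}$,
$\sy{app}:\ty{tm},\ty{tm}\Rightarrow\ty{tm}$ and a tag
$\sy{var}:\ty{nat}\Rightarrow\ty{tm}$. Declare the range
$K=\{\sy{var}\}$ for $(\sy{lam},1)$. Let $P$ consist of the paths
$[\top]$, $(\sy{lam},1)[K]$, $[K]$, $(\sy{app},i)$ and $(\sy{var},1)$.
The edges leaving base types are $\ty{tm}\pe\ty{tm}$,
$\ty{tm}\pe\ty{nat}$ and $\ty{tm}\me\ty{nat}$, so the structure is
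balanced. In rule (\ref{eq-db}), $F(x)$ is accessible with $x$ of
range $K$, and its instance $F(\sy{var}(N))$ is structurally smaller
than $\sy{lam}([x]F(x))$. The declared range also lets a right-hand
side rebuild the binder, as in the continuation-passing rule
\[\sy{cps}(\sy{lam}([x]F(x)))\to
  \sy{lam}([k]\sy{app}(k,\sy{lam}([x]\sy{cps}(F(x))))).\]
The non-terminating rule $\sy{app}(\sy{lam}([x]F(x)),Y)\to F(Y)$ is
rejected, because $F(Y)$ is not an instance of $F(x)$.

\paragraph{Even cycles.}
The constructors $a:(\ty B\to\ty o)\Rightarrow\ty A$ and
$b:(\ty A\to\ty o)\Rightarrow\ty B$ are not positive. With the paths
$[\top]$, $(a,1)$ and $(b,1)$, the only cycle has two negative edges.
Both arguments are therefore accessible, with no restriction on their
use.

\medskip

The theorem also applies to Nipkow's HRSs \cite{MN98} with arbitrary
left-hand sides, when the free variables of the rules take only
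arguments of base type. Read $\lambda x.u$ as $[x]u$, $f\,\vec u$ as
$f(\vec u)$, the free variables of the rules as metavariables, and any
other $x\,\vec u$ as $@(x,\vec u)$. Substituting terms of base type
creates no $\beta$-redex, so every step of the HRS is a step of the
resulting system.

\section{Optimality of the General Schema}
\label{sec-opt}

We now ask which metavariables could be declared accessible by any
definition whatsoever.

\begin{dfn}[Sound set of accesses]
An {\em access} is a pair $(l,Z)$ of a closed metaterm and a
metavariable occurring in it, up to renaming of metavariables. Given a
set $L$ of accesses, modify Definition~\ref{def-cc} as follows: no
range is declared, all comparisons are syntactic, and clause (2) gives
$Z(\vec u)$ whenever $\vec u\in\CC$ and $(l_i,Z)\in L$ for some $i$.
The set $L$ is {\em sound} if every system following the modified
schema, over any extension of the alphabet, is strongly normalizing.
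\end{dfn}

An access is {\em anchored} if it has a decomposition
\[l=C[Z(t_1,\ldots,t_n)],\qquad t_j=C_j[x_j],\]
where $C$ and the $C_j$ are rigid and each $x_j$ is bound by $C$ and
not by $C_j$. We fix one such decomposition, and write $T$ for the
output type of $Z$ and $T_j$ for its argument types. For a set $L$ of
anchored accesses, the graph $G(L)$ has the following edges:
\begin{itemize}
\item[(a)] $(A\to B)\pe B$ and $(A\to B)\me A$, for all $A,B$;
\item[(b)] for each subterm $s:U$ of $l$ strictly above this occurrence
of $Z(\vec t)$, the edge $U\pe T$, and the edge $U\me T_j$ whenever the
binder of $x_j$ lies in $s$;
\item[(c)] $U\pe T_j$, for each subterm $s:U$ of $t_j$ containing this
occurrence of $x_j$.
\end{itemize}
For example, rule (\ref{eq-bad}) gives the loop
$\ty{ord}\me\ty{ord}$.

We add to the alphabet a fresh constant $d$ of each type, a fresh
unary symbol $h$ between any two types, and for each access a fresh
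symbol $\pi$ with the {\em projection rule}
\[\pi(l)\to[\vec y]Z(\vec y).\]
Let $l^0$ be the result of replacing by $d$ each maximal subterm of
$l$ headed by a metavariable other than $Z$. The access is
{\em simple} if $Z$ occurs once in $l$, and variables occur in $l^0$
only within the arguments of $Z$, at most one occurrence in each.
Binding occurrences are not counted. This covers all linear patterns
whose bound variables occur only as arguments of metavariables, and
non-patterns such as $[x]Z(x,x)$, $[x][y]Z(x,\sy{sum}(y))$ and
$\sy{lim}([x]Z(c(x)))$.

\begin{lem}[Odd cycles give loops]\label{lem-loop}
If the accesses of $L$ are simple and anchored, and $G(L)$ has an odd
closed walk, then the system of projection rules does not terminate.
\end{lem}

The proof is given in Appendix~\ref{app-loop}.

\begin{thm}[Characterization of sound accessibility]\label{thm-opt}
Let $L$ be a finite set of accesses, and consider the statements:
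\begin{enumerate}
\item all accesses of $L$ are anchored and $G(L)$ has no odd closed
walk;
\item $L$ is sound;
\item all accesses of $L$ are anchored and the system of projection
rules terminates.
\end{enumerate}
Then (1) implies (2). If the accesses are simple, the three statements
are equivalent, and decidable in polynomial time.
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). We build an access structure with no declared
range and no tags except the stars. For each access, take the path
followed by $C$, where a variable $x:A$ receives $\top$ if $x=t_j$ for
some $j$, and $\{\star_{T_j,A}\mid x_j=x\}$ otherwise. For each
$C_j\ne\Box$, take also the path followed by $C_j[\star(\Box)]$, with
target $T_j$ and empty ranges. Let $P$ consist of their non-empty
suffixes and the paths $[\top]$. Its graph is a subgraph of $G(L)$, so
it is balanced by finiteness of $L$. When $l$ is an argument of a
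left-hand side, $Z(\vec t)$ is accessible by clauses (1) and (2).
Using clause (5) $n$ times, so is $Z(\vec y)$ for distinct fresh
variables $\vec y$ of range $\top$. Theorem~\ref{thm-sn} now applies.

(2)$\Rightarrow$(3), for simple accesses. The projection rules follow
the modified schema, so they terminate. Suppose that $(l,Z)$ is not
anchored. In what follows, all other metavariables are instantiated
with constant substitutes $\underline\lambda(\vec x).d$.

If $Z$ does not occur in $l^0$, then $l\sigma=l^0$ whatever $\sigma(Z)$
is. Hence $\pi(l^0)\to[\vec y]h(\pi(l^0))$, a contradiction. Otherwise
$l^0=C[Z(\vec t)]$ and some $t_j$ is a closed term. Take fresh symbols
$g:T_j\Rightarrow T$ and $s:T_j\Rightarrow T_j$, and add the rule
\[g(s(t_j))\to@(\pi(C[g(t_j)]),d,\ldots,s(t_j),\ldots,d),\]
with $s(t_j)$ in position $j$. It follows the modified schema with
$g>_\cF\pi$. With $\sigma(Z)=\underline\lambda(\vec y).g(y_j)$, the
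projection rule and $\beta$ reduce its right-hand side to its
left-hand side. This contradicts soundness.

(3)$\Rightarrow$(1) is Lemma~\ref{lem-loop}.

Finally, a closed walk uses an edge of kind (b) or (c), so its
vertices are subexpressions of the types occurring in $L$. Finding an
odd closed walk is then a reachability problem on pairs made of such a
type and a parity.
\end{proof}

The only recursive call in these counter-examples is on an immediate
subterm. The necessity of (1) therefore holds equally for the
covered-subterm comparison of \cite{Bla00}.

\section{Conclusion}

We have extended the General Schema to arbitrary left-hand sides and
to non-positive constructors, under a parity condition on a graph of
types. This answers the question of \cite{Bla00} on the pattern
condition. For simple accesses the answer is exact: each argument of
the metavariable must contain a bound variable, at a rigid position,
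and the graph must have no odd cycle.

We have not obtained an exact criterion for all accesses. The graph
$G(L)$ records only the positions leading to one occurrence of $Z$ and
to one variable in each of its arguments. Replacing everything else by
constants gives a simple access with the same graph, so by
Theorem~\ref{thm-opt} a better criterion must look elsewhere. It would
have to exploit repeated metavariables, as in surjective pairing, or
further occurrences of bound variables, as in the $\eta$-rule
$\sy{lam}([x]\sy{app}(Z,x))\to Z$ of an encoded typed calculus. We do
not know whether soundness is decidable for arbitrary finite sets of
accesses.

It also remains to combine access structures with rewriting modulo
equations \cite{Bla16} and with the computability path ordering
\cite{BJR15,NM25}.

\appendix

\section{Proof of Lemma~\ref{lem-loop}}
\label{app-loop}

For each access, we use the decomposition $l^0=C[Z(\vec t)]$,
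$t_j=C_j[x_j]$, induced by that of $l$. It gives the same edges. By
simplicity, $C$ and the $C_j$ contain no metavariable and no variable
occurrence. Each time an access is used below, its bound variables are
chosen fresh. Put
\[\pi_0(u)=@(\pi(u),\vec d\,),\qquad
  \pi_j(u,a)=@(\pi(u),d,\ldots,a,\ldots,d),\]
with $a$ in position $j$. Let $b:T$ be a term in which no variable
bound by $C$ is free. Instantiating $Z$ with a substitute of body $b$,
and the other metavariables with constant substitutes, we get
\begin{equation}\label{eq-proj}
\pi_0(C[b])\to^+b,\qquad
\pi_j(C[b\{y\mapsto t_j\}],a)\to^+b\{y\mapsto a\}.
\end{equation}

Fix a base type $\ty o$. A {\em wrapper} is a possibly empty context
$h(\ldots h(\Box)\ldots)$ whose root and hole have type $\ty o$. Fix
also a type $W$ and variables $v:W\to\ty o$ and $w:W$.

\medskip\noindent{\bf Claim.}
For every walk from $U$ to $W$, there are a context $E$ whose root and
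hole have type $\ty o$, a term $a:U$, a variable $z:U$ and a term
$k:\ty o$ such that:
\begin{itemize}
\item[(i)] for every wrapper $H$, there is a wrapper $H'$ with
$E[H[k\{z\mapsto a\}]]\to^*H'[@(v,w)]$;
\item[(ii)] $FV(k)\subseteq\{z,v\}$ and $FV(E[h(a)])\subseteq\{w\}$ if
the walk is even, and the same with $v$ and $w$ exchanged if it is
odd;
\item[(iii)] $E=\Box$ if the first edge is negative.
\end{itemize}

The pair $(E,a)$ sends a value and $k$ receives it. A negative edge
exchanges the two roles.

We use induction on the walk. For the empty walk, take $E=\Box$, $a=w$
and $k=@(v,z)$. Otherwise, let the first edge go from $U$ to $U'$, let
$E',a',z',k'$ be given for the rest of the walk, and let $z$ be fresh.
For an edge of kind (b), write $C=D[D']$, so that $D'[Z(\vec t)]$ is
the subterm of type $U$.

\medskip\noindent{\em Positive edge of kind (a) or (b).}
Take respectively
\[a=[x]a',\quad q=@(z,d)\qquad\text{or}\qquad
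  a=D'[a'],\quad q=\pi_0(D[z]),\]
with $x$ fresh. In both cases $q\{z\mapsto a\}\to^+a'$. Put $E=E'$ and
$k=k'\{z'\mapsto q\}$. Then
$k\{z\mapsto a\}\to^*k'\{z'\mapsto a'\}$, which gives (i). Property
(ii) is preserved since $FV(a)=FV(a')$ and $FV(q)=\{z\}$.

\medskip\noindent{\em Negative edge of kind (a) or (b).}
Take respectively
\[a=[z']h(k'),\quad q=@(z,a')\qquad\text{or}\qquad
  a=D'[h(k')\{z'\mapsto t_j\}],\quad q=\pi_j(D[z],a').\]
In the second case $U'=T_j$ and $x_j$ is bound by $D'$. Hence in both
cases $FV(a)\subseteq FV(k')\setminus\{z'\}$, and
$q\{z\mapsto a\}\to^+h(k'\{z'\mapsto a'\})$ by $\beta$ or by
(\ref{eq-proj}). Put $E=\Box$ and $k=E'[h(q)]$. Then
\[H[k\{z\mapsto a\}]\to^+H[E'[h(h(k'\{z'\mapsto a'\}))]],\]
and (i) follows from the induction hypothesis for the wrapper
$h(h(\Box))$. Since $FV(k)\subseteq\{z\}\cup FV(E'[h(a')])$, the roles
of $v$ and $w$ are exchanged, as (ii) requires.

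\medskip\noindent{\em Edge of kind (c).}
Here $U'=T_j$. Write $C_j=D[D']$, so that $D'[x_j]$ is the subterm of
type $U$. Put
\[E=E'[h(\pi_j(C[h(\Box)],a'))],\qquad a=D'[x_j],\qquad
  k=k'\{z'\mapsto D[z]\}.\]
The variable $x_j$ is bound by $E$, so (ii) is preserved. We have
$k\{z\mapsto a\}=k'\{z'\mapsto t_j\}$. By (\ref{eq-proj}) with
$b=h(H[k'])$ and $y=z'$,
\[E[H[k\{z\mapsto a\}]]\to^+E'[h(h(H[k'\{z'\mapsto a'\}]))],\]
and (i) follows from the induction hypothesis. This proves the claim.

\medskip

Now rotate an odd closed walk so that it starts with a negative edge,
at a type $W$. The claim gives $E=\Box$, $FV(k)\subseteq\{z,w\}$ and
$FV(a)\subseteq\{v\}$. The terms
\[\delta=[w]\,k\{z\mapsto w\},\qquad\omega=a\{v\mapsto\delta\}\]
are closed. By (i) with $H=\Box$ and stability under substitution,
\[@(\delta,\omega)\;\to\;
  k\{z\mapsto a\}\{v\mapsto\delta,w\mapsto\omega\}
  \;\to^*\;H'[@(\delta,\omega)].\]
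Hence $@(\delta,\omega)$ has an infinite reduction. \qed

\end{document}
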